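\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\X{{\cal X}}
\def\Y{{\cal Y}}
\def\G{{\cal G}}
\def\N{{\cal N}}
\def\K{{\cal K}}
\def\cc{{\bf c}}
\def\dets{{\det}^*}

\begin{document}
\title{On the asymptotics of the determinant of the Laplacian at the whole boundary of an arbitrary stratum of Abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let a sequence of translation surfaces leave every compact subset of a stratum $H_g(k_1,\dots,k_n)$. Along a subsequence the surfaces split into pieces, each with its own scale, joined by long necks. We find the leading term of the zeta-regularized determinant $\dets\Delta$, including the constant factor, for every such degeneration. There is no restriction on the dual graph or on the relative lengths of the necks. The formula holds more generally for flat conical metrics with arbitrary angles and holonomy. We deduce the bound $\dets\Delta\le{\rm const}\cdot\ell^{1/18}$ for unit area surfaces in any stratum, where $\ell$ is the length of the shortest saddle connection. We also prove that isospectral sets of translation surfaces are relatively compact, and find all the cone angles for which $-\log\dets\Delta$ tends to $+\infty$ at the boundary of the moduli space.

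\section{Introduction}

Fix a genus $g$ and positive numbers $a_j=1+\beta_j$, $j=1,\dots,n$, with $\sum\beta_j=2g-2$ and $2g-2+n>0$. A {\it polyhedral surface} is a compact Riemann surface $\X$ of genus $g$ with a flat conformal metric $m$ having conical points $P_j$ of angles $2\pi a_j$. Every pointed surface $(\X,P_1,\dots,P_n)$ carries such a metric, unique up to a constant factor \cite{Tr}. The main examples are the translation surfaces $(\X,|\omega|^2)$, where $(\X,\omega)$ lies in a stratum $H_g(k_1,\dots,k_n)$ of Abelian differentials; for them $\beta_j=k_j\geq1$.

Let $\Delta$ be the Friedrichs Laplacian, equal to $-4\partial_z\partial_{\bar z}$ in a flat coordinate, and let $\dets\Delta$ be its zeta-regularized determinant without the zero mode. For smooth and conical metrics we write
$$D(\X,m)=\frac{\dets\Delta}{{\rm Area}(\X,m)}\,.$$

Kokotov and Korotkin \cite{KK} expressed $D(\X,|\omega|^2)$ through the Bergman tau-function, up to a constant factor. Kokotov \cite{Ko} considered two surfaces $\X^\pm$ from principal strata, glued along a slit of length $s\to0$. He proved that
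\begin{equation}\label{old}
D(\X)\sim\kappa\,s^{1/2}D(\X^+)D(\X^-),
\end{equation}
where $\kappa$ is expressed through determinants of model operators, and he expressed the constant of \cite{KK} for the principal stratum through $\kappa$. Two problems were left open in \cite{Ko}. The first is to find the constant $C_g$ in the law $\dets\Delta\sim C_gs^{1/18}\dets\Delta_0$ for two simple zeros merging into a double zero. The second is to find the asymptotics at the boundary of a general stratum. Recently Kalvin \cite{Ka2} computed the determinant on the bielliptic locus in genus two. He obtained complete asymptotics for three degenerations inside this locus, and thereby evaluated $\kappa$ and the constant of \cite{KK}.

In this paper we treat all degenerations in all genera. Any sequence of polyhedral surfaces with the given angles has a subsequence converging to a stable pointed curve. Let $\G=(V,E)$ be the dual graph of this curve and $\X_v$ its normalized components. Let $t_e\to0$ be the plumbing parameters, so that $M_e=\frac1{2\pi}\log\frac1{|t_e|}$ are the moduli of the necks. We show that, along a further subsequence and for suitable scales $r_v$, the metrics $r_v^{-2}m$ converge on $\X_v$ to flat metrics $m_v$, possibly of infinite area. Our main result (Theorem \ref{main}) is
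\begin{equation}\label{mainf}
D(\X,m)\sim\cc^{|E|}\,\Psi_\G(M)\prod_{e\in E}|t_e|^{1/6}\prod_{v\in V}r_v^{w_v/6}\,Z(\X_v,m_v),
\end{equation}
where
\begin{equation}\label{defs}
\cc=2^{4/3}\pi e^{4\zeta'(-1)-1/6},\qquad
\Psi_\G(M)=\sum_T\prod_{e\notin T}M_e,\qquad
w_v=2g_v-2+d_v+\sum_{P_j\in\X_v}\frac{\beta_j}{a_j}\,.
\end{equation}
Here $T$ runs over the spanning trees of $\G$, $g_v$ is the genus of $\X_v$, and $d_v$ is the valence of $v$. The number $Z(\X_v,m_v)$ is a renormalized determinant, defined in (\ref{Z}). It is an elementary product when $g_v=0$.

For translation surfaces, (\ref{mainf}) can be rewritten in terms of the scales and the long cylinders (Theorem \ref{strata}). This solves the second problem of \cite{Ko}. The graph with one edge gives the answer to the first:
\begin{equation}\label{Cg}
C_g=3^{-1/18}\,e^{\frac23\zeta'(-1)}\left(\frac{\Gamma(1/3)}{\Gamma(2/3)}\right)^{1/3}\qquad\text{for all }g\ge2.
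\end{equation}
A chain of three vertices gives (\ref{old}) with $\kappa=2^{2/3}\pi e^{6\zeta'(-1)}$.

Since (\ref{mainf}) covers every way of approaching the boundary, it also has global consequences. On the unit area locus of each stratum one has $\dets\Delta\le{\rm const}\cdot\ell^{1/18}$, where $\ell$ is the length of the shortest saddle connection (Theorem \ref{bound}). For unit area polyhedral surfaces, $\dets\Delta$ tends to zero at the whole boundary if and only if the curvatures of the conical points have the same sign (Theorem \ref{proper}). The use of such statements to prove compactness of isospectral sets goes back to Osgood, Phillips and Sarnak \cite{OPS2}, who treated plane domains by means of flat conical metrics in genus zero.

The proof does not use theta-functions. In Section 2 we construct the limits $m_v$ and the numbers $Z$. In Section 3 we apply the BFK formula \cite{BFK} to a metric whose necks are exact cylinders, and then return to $m$ by Kalvin's comparison formula \cite{Ka1}. Both metrics are flat in the necks, so the necks contribute nothing to the comparison. This is why their lengths and holonomies may be arbitrary. The comparison of Dirichlet-to-Neumann operators in trace norm follows \cite{We1} and \cite{Ko}. A Schur complement and a graph Laplacian were used by Wentworth \cite{We2} to obtain two-sided bounds for bordered hyperbolic surfaces, and our Lemma \ref{DN} is an asymptotically exact statement of that kind. Section 4 contains the applications.

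We keep the cone angles fixed and do not estimate the remainder in (\ref{mainf}). We also do not compare $Z$ with the relative determinants of noncompact flat surfaces studied in \cite{HKK}.

Let us finally mention related results. Degeneration of determinants and Quillen metrics for smooth or cusped metrics was studied in \cite{Wo1,BB,MM,Fi}, and our intermediate Proposition \ref{cyl} belongs to that circle of results. Sher \cite{Sh1} treated smooth metrics developing a conical point. Eskin, Kontsevich and Zorich \cite{EKZ} compared the logarithms of the flat and hyperbolic determinants on any stratum, with an error $O(|\log\ell|)$. The orders of vanishing of the tau-function for the principal stratum were found in \cite{KZ}. Sums like the exponents $\sigma_v$ of Theorem \ref{strata} occur in the divisor class relations of \cite{CCM}.

\section{Degenerating polyhedral surfaces and their limits}

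\subsection{Plumbing and reference metrics}

Fix a stable $n$-pointed curve with dual graph $\G=(V,E)$. Loops, multiple edges and $E=\emptyset$ are allowed. An edge is a pair of half-edges $e=\{h,h'\}$. A half-edge $h$ at $v$ corresponds to a point $Q_h\in\X_v$. Choose local parameters $z_h$ at $Q_h$ and $x_j$ at $P_j$ so that the discs $|z_h|\le2$ and $|x_j|\le2$ are embedded and disjoint. Put $\Y_v=\X_v\setminus\bigcup_h\{|z_h|<1\}$.

Let $\X_v^{(k)}$ be complex structures on the smooth surface $\X_v$ which converge in $C^\infty$ to the given one and coincide with it on the discs. Let $t_e^{(k)}\to0$ be nonzero complex numbers. Joining the pieces $\Y_v\subset\X_v^{(k)}$ by the necks
$$A_e=\{z_hz_{h'}=t_e^{(k)},\ |z_h|\le1,\ |z_{h'}|\le1\},$$
we obtain pointed Riemann surfaces $\X^{(k)}$. Plumbing gives local charts of the compact space $\overline{\cal M}_{g,n}$ (see \cite{Wo2,HK}). Hence every sequence in ${\cal M}_{g,n}$ has a subsequence of this form. We usually omit the index $k$; all limits are taken as $k\to\infty$. Put $L_e=\log(1/|t_e|)=2\pi M_e$.

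Fix a smooth radial function $\psi$ on $\{|z|\le2\}$ with $\psi=-\log|z|$ for $|z|\ge1/2$. Choose a smooth conformal metric $m_{0,v}$ on $\X_v$ which equals $e^{2\psi}|dz_h|^2$ on each disc $|z_h|\le2$. Let $m_{0,v}^{(k)}$ be the conformal metric on $\X_v^{(k)}$ with the same area form. It equals $m_{0,v}$ on all the discs and converges to $m_{0,v}$ in $C^\infty$.

The {\it reference metric} $m_0$ on $\X=\X^{(k)}$ equals $m_{0,v}^{(k)}$ on $\Y_v$ and $|dz_h/z_h|^2$ on $A_e$. It is smooth, and $A_e$ is a flat cylinder of circumference $2\pi$ and length $L_e$. We write $K_0$, $dA_0$ and $\Delta_0\geq0$ for the curvature, area form and Laplacian of the smooth metric under consideration.

\subsection{Limits of flat metrics}

Let the index $\nu$ run over the points $P_j$ and $Q_h$ of $\X_v$. A {\it limit metric} on $\X_v$ is a conformal metric which is flat outside these points and, in the chosen local parameters, has the form
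\begin{equation}\label{local}
|x|^{2\beta_\nu}e^{2\phi_\nu(x)}|dx|^2,\qquad\phi_\nu\ \text{harmonic in the whole disc}.
\end{equation}
The $\beta_j$ are the given numbers, and the $\beta_h$ are arbitrary real numbers. Put
$$a_\nu=\beta_\nu+1,\qquad b_\nu=\phi_\nu(0).$$
Thus $Q_h$ is a conical point if $a_h>0$, a cylindrical end if $a_h=0$, and an expanding end if $a_h<0$. By the Gauss--Bonnet formula, $\sum_\nu\beta_\nu=2g_v-2$.

Let $m=m^{(k)}$ be polyhedral metrics on $\X^{(k)}$. We say that $(\X,m)$ {\it converges to} $(\X_v,m_v)_{v\in V}$ {\it with scales} $r_v=r_v^{(k)}>0$ if the following holds for each $v$: the metric $m_v$ is a limit metric, and the ratio of the area forms of $r_v^{-2}m$ and $m_v$ tends to $1$ uniformly on compact subsets of $\X_v\setminus\{Q_h\}$.

\begin{proposition}\label{compact}
Every sequence of polyhedral surfaces with the given genus and angles has a subsequence which converges in this sense.
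\end{proposition}

For translation surfaces $m_v=|\omega_v|^2$, where $(\omega_v)$ is the twisted differential of \cite{BCGGM}. For convex polyhedra compare \cite{dBS}. The proof below uses the truncation argument familiar from elliptic equations with $L^1$ data \cite{BG}.

\medskip
{\bf Proof.} We may assume that the surfaces are as in Section 2.1. Write $m=e^{2u}m_0$, so that
$$\Delta_0u=-K_0-2\pi\sum_j\beta_j\delta_{P_j}.$$
Let $\chi$ be a fixed cutoff function, equal to $1$ near $0$ and supported in the unit disc. The function $f=u-\sum_j\beta_j\chi(x_j)\log|x_j|$ is smooth. Its Laplacian $\Delta_0f$ vanishes on the necks and is bounded in $C^\infty(\Y_v)$ for each $v$.

For $c\in{\mathbb R}$ and $\lambda>0$ put $f_\lambda=\max(-\lambda,\min(f-c,\lambda))$. Then
$$\int_\X|\nabla f_\lambda|^2dA_0=\int_\X f_\lambda\,\Delta_0f\,dA_0\le{\rm const}\cdot\lambda.$$
Let $U$ be either a subcylinder of length $2$ in a neck, or the union of $\Y_v$ with the adjacent subcylinders of length $2$. These domains have uniformly bounded geometry. Take for $c$ a median of $f$ on $U$. Then $0$ is a median of $f_\lambda$, and the Sobolev--Poincar\'e inequality gives $\|f_\lambda\|^2_{L^4(U)}\le{\rm const}\cdot\lambda$. Hence the set $U\cap\{|f-c|\ge\lambda\}$ has area at most ${\rm const}\cdot\lambda^{-2}$, and $\|f-c\|_{L^1(U)}\le{\rm const}$. Interior elliptic estimates now give
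\begin{equation}\label{grad}
|\nabla f|_{m_0}\le{\rm const}\quad\text{on the whole of }\X,
\end{equation}
and similar bounds for the higher derivatives, with constants independent of $k$.

Let $\log r_v$ be the value of $f$ at a fixed point of $\Y_v$. A subsequence of $f-\log r_v$ converges in $C^\infty_{\rm loc}(\X_v\setminus\{Q_h\})$ to a function $f_v$. So $r_v^{-2}m$ converges to a flat metric $m_v$, which has the form (\ref{local}) at the points $P_j$. Near $Q_h$ we have $m_v=e^{2f_v}|dz_h/z_h|^2$ with $f_v$ harmonic. The holomorphic function $z_h\,\partial f_v/\partial z_h$ is bounded by (\ref{grad}), and so extends to $z_h=0$. Therefore $f_v=a_h\log|z_h|+\phi_h$, with $a_h$ real and $\phi_h$ harmonic in the disc. $\square$

\medskip
{\bf Matching across a neck.} Let $e=\{h,h'\}$ with $h$ at $v$ and $h'$ at $v'$. The function $u$ is harmonic for $|t_e|/2\le|z_h|\le2$. Its mean over the circle $|z_h|=\varrho$ is therefore an affine function of $\log\varrho$; call its slope $a_h^{(k)}$. Clearly $a_{h'}^{(k)}=-a_h^{(k)}$. Taking $\varrho=1$ and $\varrho=2$, we see that $a_h^{(k)}\to a_h$ and that the mean over $|z_h|=1$ is $\log r_v+b_h+o(1)$. Taking $\varrho=|t_e|$, we get
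\begin{equation}\label{match}
a_{h'}=-a_h,\qquad \log r_{v'}+b_{h'}=\log r_v+b_h-a_h^{(k)}L_e+o(1).
\end{equation}

The number $2\pi a_h^{(k)}$ is the total geodesic curvature of the circle $|z_h|=1$ in the metric $m$. Hence $a_h^{(k)}=a_h$ for large $k$ in each of the following two cases.
\begin{itemize}
\item[(a)] $m=|\omega|^{2/N}$ for $N$-differentials $\omega$, with $N$ fixed. Indeed, then $a_h^{(k)}\in\frac1N{\mathbb Z}$.
\item[(b)] The edge $e$ is separating. Suppose that the part of $\X$ on the side of $h'$ has genus $g'$ and contains the points $P_j$, $j\in I$. Then the Gauss--Bonnet formula gives $a_h^{(k)}=1-2g'+\sum_{j\in I}\beta_j$.
\end{itemize}

\subsection{Renormalized determinants}

In this subsection $\X$ is a fixed compact Riemann surface, and $m$ is a flat metric with finitely many singularities (\ref{local}). Choose a smooth conformal metric $m_0$. Write $m=e^{2u}m_0$, and write $m_0=e^{2\psi_\nu}|dx|^2$ in the local parameters. Put
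\begin{equation}\label{S}
S(\X,m)=\log D(\X,m_0)-\frac1{12\pi}\int_\X uK_0\,dA_0-\frac16\sum_\nu\beta_\nu\psi_\nu(0).
\end{equation}

\begin{lemma}
The number $S(\X,m)$ does not depend on $m_0$.
\end{lemma}

{\bf Proof.} Replace $m_0$ by $m_1=e^{2\eta}m_0$, so that $K_1dA_1=(K_0+\Delta_0\eta)dA_0$. Put $J=\frac1{12\pi}\int\eta\,(K_0dA_0+K_1dA_1)$. By Polyakov's formula \cite{OPS1}, the first term of (\ref{S}) changes by $-J$. Since $\Delta_0u=-K_0-2\pi\sum\beta_\nu\delta_\nu$, the second term changes by
$$-\frac1{12\pi}\left(\int u\,\Delta_0\eta\,dA_0-\int\eta K_1dA_1\right)=J+\frac16\sum_\nu\beta_\nu\eta(\nu).$$
The third term changes by $-\frac16\sum\beta_\nu\eta(\nu)$. $\square$

\medskip
Kalvin's comparison formula (\cite{Ka1}, Theorem 1.1) states that for a polyhedral surface
\begin{equation}\label{Kalvin}
\log D(\X,m)=S(\X,m)+\sum_j\left(\frac{\beta_jb_j}{6a_j}-C(\beta_j)\right).
\end{equation}
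Here
$$C(\beta)=2\zeta_B'(0;\beta+1)-2\zeta'(-1)-\frac{\beta^2\log2}{6(\beta+1)}-\frac\beta{12}+\frac12\log(\beta+1),$$
and $\zeta_B(s;a)=\sum_{p,q\ge0}(ap+q+1)^{-s}$ is the Barnes zeta-function. The formula for rational $a$ in \cite{Ka1}, Section 1.1, gives $C(0)=0$ and
\begin{equation}\label{Cvalues}
\begin{split}
C(1)&=-\zeta'(-1)-\tfrac1{12}\log2-\tfrac1{12},\\
C(2)&=-\tfrac43\zeta'(-1)-\tfrac29\log2-\tfrac19\log3-\tfrac16+\tfrac13\log\frac{\Gamma(1/3)}{\Gamma(2/3)}\,.
\end{split}
\end{equation}

For a limit metric we define
\begin{equation}\label{Z}
\log Z(\X_v,m_v)=S(\X_v,m_v)+\sum_{P_j\in\X_v}\left(\frac{\beta_jb_j}{6a_j}-C(\beta_j)\right)+\frac16\sum_{Q_h\in\X_v}b_h,
\end{equation}
\begin{equation}\label{Zhat}
\log\widehat Z(\X_v,m_v)=\log Z(\X_v,m_v)-\sum_{Q_h\in\X_v,\ a_h\ne0}\frac{b_h}{6a_h}\,.
\end{equation}
The number $Z$ depends on the parameters $z_h$. In $\log\widehat Z$, the local parameter at a point with $a_\nu\ne0$ enters only through $b_\nu/a_\nu-\psi_\nu(0)$, which is invariant. Hence $\widehat Z$ depends only on the parameters at the cylindrical ends. If all $a_h>0$, then $m_v$ has finite area, and (\ref{Kalvin}) gives
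\begin{equation}\label{finite}
\widehat Z(\X_v,m_v)=D(\X_v,m_v)\prod_he^{C(\beta_h)}.
\end{equation}

\subsection{Examples in genus 0}

\begin{lemma}\label{sphere}
Let $m=\rho^2\prod_\nu|x-x_\nu|^{2\beta_\nu}|dx|^2$ on the Riemann sphere, the product being over the finite singular points. Use the local parameters $x-x_\nu$, and $1/x$ at infinity. Then $e^{S}=\cc^{-1}\rho^{-1/3}$.
\end{lemma}

{\bf Proof.} Take the round metric $m_0=e^{2\theta}|dx|^2$, $\theta=\log\frac2{1+|x|^2}$. It has $K_0=1$, area $4\pi$ and $\dets\Delta_0=e^{1/2-4\zeta'(-1)}$ (see \cite{OPS1}). The averages of $\theta$ and $\log|x-x_\nu|$ over the sphere are $\log2-1$ and $\frac12(\log2-\theta(x_\nu))$. At infinity $\psi_\infty(0)=\log2$. The sum of all the orders, including the one at infinity, is $-2$. The terms $\theta(x_\nu)$ cancel in (\ref{S}), leaving
$$S=\tfrac12-4\zeta'(-1)-\log4\pi-\tfrac13(\log\rho+1-\log2)+\tfrac13\log2=-\log\cc-\tfrac13\log\rho.\quad\square$$

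{\bf Example 1: two conical points and one end.} Let $a=a_1+a_2-1>0$ and
$$m=\rho^2|x|^{2\beta_1}|x-1|^{2\beta_2}|dx|^2,\qquad\rho=1/{\rm B}(a_1,a_2),$$
where ${\rm B}$ is the beta-function. Put $P_1=0$, $P_2=1$, $Q_h=\infty$. Then $a_h=-a$, so the metric is complete. The segment $[0,1]$ has length $1$. Any path from $0$ to $1$ can be folded into the closed upper half-plane, where $x^{\beta_1}(1-x)^{\beta_2}dx$ has a primitive; hence its length is at least $1$. So ${\rm dist}(P_1,P_2)=1$. All three numbers $b_\nu$ equal $\log\rho$, and Lemma \ref{sphere} gives
\begin{equation}\label{ex1}
\widehat Z=\cc^{-1}\rho^{\gamma}e^{-C(\beta_1)-C(\beta_2)},\qquad
\gamma=\frac16\left(1-\frac1{a_1}-\frac1{a_2}+\frac1a\right)=\frac{\beta_1\beta_2(a_1+a_2)}{6a_1a_2a}\,.
\end{equation}

{\bf Example 2: $p$ planes glued cyclically along $[0,1]$.} This is the sphere with the metric $|dF|^2$, where $F=x^p/(x^p-1)$. Here $\rho=p$. The conical points $0$ and $\infty$ have $a_j=p$ and $b_j=\log p$. The $p$ poles $Q_h$ have $a_h=-1$ and $b_h=-\log p$. Hence
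\begin{equation}\label{ex2}
\widehat Z=\cc^{-1}p^{-\frac13(p+1/p)}e^{-2C(p-1)}.
\end{equation}

\section{Surgery along the necks and asymptotics}

\subsection{A lemma on Dirichlet-to-Neumann operators}

Let $\Sigma$ be a finite union of disjoint smooth simple closed curves on a closed connected surface $\X$ with a smooth metric $m_0$. The jump operator $\N$ on $\Sigma$ is the sum of the Dirichlet-to-Neumann operators from the two sides. Thus $(\N f,f)$ is the Dirichlet integral of the harmonic extension of $f$ to $\X\setminus\Sigma$. The BFK formula reads
\begin{equation}\label{BFK}
D(\X,m_0)=\det(\Delta,\X\setminus\Sigma)\,\frac{\dets\N}{{\rm length}(\Sigma)}\,,
\end{equation}
where $\det(\Delta,\,\cdot\,)$ is the determinant of the Dirichlet problem (\cite{BFK}, Theorem B$^*$; for disconnected $\Sigma$ see also \cite{Sh2,We2}).

Return to Section 2.1 and assume that $E\ne\emptyset$. Let $\N$ be the jump operator of $\Sigma=\bigcup_v\partial\Y_v$ in $(\X,m_0)$. Let $\N_v$ be the jump operator of $\partial\Y_v$ in $(\X_v^{(k)},m_{0,v}^{(k)})$. Put $l_v={\rm length}(\partial\Y_v)$ and $\epsilon=1/\min_eL_e$.

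\begin{lemma}\label{DN}
Uniformly with respect to the ratios of the lengths $L_e$,
$$\frac{\dets\N}{{\rm length}(\Sigma)}=(1+O(\epsilon))\,\frac{\Psi_\G(M)}{\prod_eM_e}\,\prod_v\frac{\dets\N_v}{l_v}\,.$$
\end{lemma}

{\bf Proof.} The operators $\N$ and $\N_0=\bigoplus_v\N_v$ act in the same space $L_2(\Sigma)$, and the pieces $\Y_v$ contribute equally to both. Consider the two boundary circles of $A_e$, with the angular coordinate of the cylinder. On the Fourier mode of frequency $l$, the two discs contribute $|l|$ times the identity to $\N_0$. The cylinder contributes to $\N$ the matrix
$$\frac{|l|}{\sinh|l|L_e}\begin{pmatrix}\cosh lL_e&-1\\-1&\cosh lL_e\end{pmatrix}\quad(l\ne0),\qquad
\frac1{L_e}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\quad(l=0).$$
Hence $\N=\N_0+B+R$. The operator $R$ is self-adjoint and smoothing, vanishes on locally constant functions, and has trace norm $O(\max|t_e|)$. The operator $B\ge0$ has rank $|E|$ and norm $2\epsilon$, and
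$$(Bf,f)=\sum_{e=\{h,h'\}}\frac{|f_h-f_{h'}|^2}{M_e}\,,$$
where $f_h$ is the mean of $f$ over $|z_h|=1$.

The kernel $\K$ of $\N_0$ consists of the functions which are constant on each $\partial\Y_v$. The Dirichlet integrals on $\X_v^{(k)}$ and $\X_v$ differ by a factor $1+o(1)$. By the Dirichlet principle, $\N_0\ge\mu$ on $\K^\perp$, with $\mu>0$ independent of $k$.

Let $\Pi$ and $\Pi_1$ be the orthogonal projections onto $\K$ and onto the constants, and let $\K_0=\K\cap\{1\}^\perp$. The positive operators $\N_1=\N_0+\Pi$ and $\N+\Pi_1$ have determinants $\prod_v\dets\N_v$ and $\dets\N$. They differ by a smoothing operator. Integrating the formula $\frac d{dy}\log\det A_y={\rm tr}(A_y^{-1}\dot A_y)$ along the segment between them, we get
$$\frac{\dets\N}{\prod_v\dets\N_v}={\det}_{\rm Fr}\left(\N_1^{-1/2}(\N+\Pi_1)\N_1^{-1/2}\right),$$
where $\det_{\rm Fr}$ is the Fredholm determinant. The operator in parentheses is the identity on the constants. On $\K_0\oplus\K^\perp$ it has the form
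$$\begin{pmatrix}G&H^*\\H&I+R_1\end{pmatrix},\qquad G=\Pi B|_{\K_0},\qquad H=\N_1^{-1/2}(I-\Pi)B|_{\K_0},$$
where $R_1$ has trace norm $O(\epsilon)$. Its determinant is
$${\det}_{\rm Fr}(I+R_1)\,\det\left(G-H^*(I+R_1)^{-1}H\right).$$
The eigenvalues of $G$ may have very different orders of magnitude, so we estimate $H$ relative to $G$. For $f\in\K_0$,
$$\|Hf\|^2\le\mu^{-1}\|Bf\|^2\le\mu^{-1}\|B\|\,(Bf,f)=2\mu^{-1}\epsilon\,(Gf,f).$$
So the Schur complement lies between $(1-O(\epsilon))G$ and $G$. The determinant is therefore $(1+O(\epsilon))\det G$.

In the basis of characteristic functions of the sets $\partial\Y_v$, the operator $\Pi B|_\K$ has the matrix ${\rm diag}(l_v)^{-1}\Lambda$. Here $\Lambda$ is the Laplacian of $\G$ with edge weights $1/M_e$. The number $\det G$ is the sum of the principal minors of order $|V|-1$ of this matrix. By Kirchhoff's matrix-tree theorem,
$$\det G=\frac{\sum_vl_v}{\prod_vl_v}\sum_T\prod_{e\in T}\frac1{M_e}=\frac{{\rm length}(\Sigma)}{\prod_vl_v}\,\frac{\Psi_\G(M)}{\prod_eM_e}\,.\quad\square$$

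\subsection{Cylindrical case}

Put ${\cal E}=\frac1{12\pi}\int_{|z|\le1}|\nabla\psi|^2\,d^2z$, where $d^2z$ is the Lebesgue measure.

\begin{proposition}\label{cyl}
For the reference metric,
$$D(\X,m_0)\sim\left(\cc\,e^{2{\cal E}}\right)^{|E|}\Psi_\G(M)\prod_e|t_e|^{1/6}\prod_vD(\X_v,m_{0,v}).$$
\end{proposition}

{\bf Proof.} The determinant is continuous under $C^\infty$ convergence of smooth metrics, so $D(\X_v^{(k)},m_{0,v}^{(k)})\to D(\X_v,m_{0,v})$. This settles the case $E=\emptyset$.

Otherwise apply (\ref{BFK}) to $\X$ and to each $\X_v^{(k)}$, and divide. The factors $\det(\Delta,\Y_v)$ cancel, and Lemma \ref{DN} gives
$$\frac{D(\X,m_0)}{\prod_vD(\X_v,m_{0,v})}\sim\Psi_\G(M)\prod_e\frac{\det(\Delta,A_e)}{M_e\,\delta^2}\,.$$
Here $\delta$ is the Dirichlet determinant of the unit disc with the metric $e^{2\psi}|dz|^2$. For the flat cylinder and the Euclidean unit disc it is known (see \cite{Wei}) that
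$$\det(\Delta,A_e)=\frac{L_e}\pi e^{-L_e/6}\prod_{l\ge1}(1-e^{-2lL_e})^2\sim2M_e|t_e|^{1/6},$$
$$\det(\Delta,\{|z|\le1\})=2^{-1/6}\pi^{-1/2}e^{-2\zeta'(-1)-5/12}.$$
On $|z|=1$ we have $\psi=0$ and $\partial_n\psi=-1$. The Polyakov--Alvarez formula (see \cite{OPS1}) therefore gives
$$\log\frac\delta{\det(\Delta,\{|z|\le1\})}=-{\cal E}-\frac1{4\pi}\oint\partial_n\psi\,|dz|=-{\cal E}+\frac12\,.$$
Thus $2/\delta^2=\cc\,e^{2{\cal E}}$. $\square$

\subsection{General case}

\begin{theorem}\label{main}
Let polyhedral surfaces $(\X,m)$ with fixed genus and cone angles converge to $(\X_v,m_v)_{v\in V}$ with scales $r_v$. Then, with the notation (\ref{defs}) and (\ref{Z}),
$$\frac{\dets\Delta}{{\rm Area}(\X,m)}\sim\cc^{|E|}\,\Psi_\G(M)\prod_{e\in E}|t_e|^{1/6}\prod_{v\in V}r_v^{w_v/6}\,Z(\X_v,m_v).$$
Every sequence of such surfaces has a subsequence to which this formula applies.
\end{theorem}

{\bf Proof.} The last assertion is Proposition \ref{compact}. Write $m=e^{2u}m_0$ and $m_v=e^{2u_v}m_{0,v}$. Using the data of $m_v$ and $m_{0,v}$, put
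$$I_v=-\frac1{12\pi}\int_{\Y_v}u_vK_0\,dA_0+\sum_{P_j\in\X_v}\left[\frac{\beta_j}6\left(\frac{b_j}{a_j}-\psi_j(0)\right)-C(\beta_j)\right].$$

Apply (\ref{Kalvin}) to $(\X,m)$, computing $S$ with the reference metric. Since $K_0=0$ on the necks, the integral in (\ref{S}) is a sum of integrals over the pieces $\Y_v$. On $\Y_v$ we have $u=\log r_v+u_v+o(1)$ uniformly. In particular the coefficient $\phi_j(0)$ of $m$ is $\log r_v+b_j+o(1)$. The boundary of $\Y_v$ is geodesic, so $\int_{\Y_v}K_0\,dA_0=2\pi(2-2g_v-d_v)$ for every $k$. Hence the coefficient of $\log r_v$ is exactly $w_v/6$. The curvatures converge uniformly on $\Y_v$ and $u_v$ is integrable, so
\begin{equation}\label{step1}
\log D(\X,m)=\log D(\X,m_0)+\sum_v\left(I_v+\frac{w_v}6\log r_v\right)+o(1).
\end{equation}

Now compute $Z(\X_v,m_v)$ with the metric $m_{0,v}$. On the disc $|z|\le1$, $z=z_h$, we have
$$u_v=\beta_h\log|z|+\phi_h-\psi,\qquad K_0\,dA_0=-4\psi_{z\bar z}\,d^2z.$$
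This measure is radial and has total mass $2\pi$. By Green's formula and the mean value property, it integrates $\log|z|$, $\phi_h$ and $\psi$ to $-2\pi\psi(0)$, $2\pi b_h$ and $12\pi{\cal E}$ respectively. So the disc and its centre contribute to (\ref{Z}) the amount
$$-\frac1{12\pi}\left(-2\pi\beta_h\psi(0)+2\pi b_h-12\pi{\cal E}\right)-\frac16\beta_h\psi(0)+\frac16b_h={\cal E}.$$
Therefore
\begin{equation}\label{step2}
\log Z(\X_v,m_v)=\log D(\X_v,m_{0,v})+I_v+d_v{\cal E}.
\end{equation}
Since $\sum_vd_v=2|E|$, the theorem follows from (\ref{step1}), (\ref{step2}) and Proposition \ref{cyl}. $\square$

\medskip
Call an edge {\it horizontal} if $a_h=0$ for its half-edges, and {\it vertical} otherwise. Put
$$\sigma_v=\sum_{\nu:\ a_\nu\ne0}\left(a_\nu-\frac1{a_\nu}\right),$$
where $\nu$ runs over the points $P_j$ and $Q_h$ of $\X_v$. For a translation surface $a_\nu={\rm ord}_\nu\,\omega_v+1$, and the horizontal edges are the long flat cylinders.

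\begin{theorem}\label{strata}
In the setting of Theorem \ref{main}, suppose that the surfaces belong to a stratum of Abelian differentials, or of $N$-differentials of finite area, or that $\G$ is a tree. Then
$$\frac{\dets\Delta}{{\rm Area}(\X,m)}\sim\cc^{|E|}\,\Psi_\G(M)\prod_{e\ {\rm horizontal}}\exp\left(-\frac{\pi M_e}3\right)\prod_{v\in V}r_v^{\sigma_v/6}\,\widehat Z(\X_v,m_v).$$
For a vertical edge with $h$ at $v$ and $h'$ at $v'$, one may replace $M_e$ in $\Psi_\G$ by $\frac1{2\pi a_h}\log(r_v/r_{v'})$.
\end{theorem}

{\bf Proof.} By (a) or (b) of Section 2.2, $a_h^{(k)}=a_h$ for large $k$. For a vertical edge, (\ref{match}) becomes
$$\log|t_e|=-\frac{\log r_v+b_h}{a_h}-\frac{\log r_{v'}+b_{h'}}{a_{h'}}+o(1).$$
Substitute this into Theorem \ref{main}. The terms $b_h/a_h$ turn $Z$ into $\widehat Z$. The exponent $w_v$ turns into $w_v-\sum_{a_h\ne0}1/a_h$, which equals $\sigma_v$ because $\sum_\nu\beta_\nu=2g_v-2$. The last assertion holds because $\Psi_\G$ has positive coefficients. $\square$

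\section{Applications}

\subsection{Explicit constants at the principal boundary}

\begin{corollary}\label{collision}
Let $P_1$ and $P_2$ collide, with $a=a_1+a_2-1>0$. That is, let the limit consist of a component $(\X_0,m_{\X_0})$ with scale $1$, joined by one node to a sphere whose only marked points are $P_1,P_2$. Let $s={\rm dist}(P_1,P_2)$, and let $\gamma$ be as in (\ref{ex1}). Then
$$\dets\Delta\sim e^{C(\beta_1+\beta_2)-C(\beta_1)-C(\beta_2)}\left(\frac s{{\rm B}(a_1,a_2)}\right)^\gamma\dets\Delta_{\X_0}.$$
In particular, (\ref{Cg}) holds.
\end{corollary}

{\bf Proof.} By (b), the node is a conical point of angle $2\pi a$ on $\X_0$. Multiplying the scale $r$ of the sphere by a constant, we may assume that its limit metric is that of Example 1. That metric is complete, so $s\sim r$; its exponent is $\sigma_v=6\gamma$. By (\ref{grad}), $u\le a\log|z_h|+{\rm const}$ on the neck, so ${\rm Area}(\X)\to{\rm Area}(\X_0)$. Now apply Theorem \ref{strata} with (\ref{finite}) and (\ref{ex1}). For $a_1=a_2=2$ we have $\gamma=1/18$ and ${\rm B}(2,2)=1/6$, and (\ref{Cvalues}) gives (\ref{Cg}). $\square$

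\medskip
In this case the unpointed Riemann surface does not degenerate, and the corollary can also be derived from (\ref{Kalvin}) without surgery. The next statement needs the surgery.

\begin{corollary}\label{slits}
Take translation surfaces $\X_1,\dots,\X_q$ from arbitrary strata (tori are allowed). Choose $p_i\ge1$ distinct regular points on $\X_i$, with $p=\sum p_i\ge2$. Make parallel slits of length $s$ starting at these points, and glue the $p$ slits cyclically. For the resulting surface $\X$, as $s\to0$,
$$D(\X)\sim\kappa_p\;p_1\cdots p_q\left(\frac{\log(1/s)}{2\pi}\right)^{p-q}s^{\frac13(p-1/p)}\prod_{i=1}^qD(\X_i),$$
where $\kappa_p=\cc^{p-1}p^{-\frac13(p+1/p)}e^{-2C(p-1)}$.
\end{corollary}

{\bf Proof.} Let $z$ be the flat coordinate in which a slit is $[0,s]$. After the gluing, a neighbourhood of the slits is identified with a part of the sphere of Example 2 by $z=sF(x)$. Take $z_h=\lambda z$ on $\X_i$, with $\lambda$ a large constant, and $z_{h'}=4/F$ at the poles of $F$. Then $\X$ is obtained by plumbing with $t_e=4\lambda s$. The scale is $1$ on each $\X_i$ and $s$ on the sphere, for which $\sigma_v=2(p-1/p)$. The graph has $p$ edges and $p_1\cdots p_q$ spanning trees, each omitting $p-q$ edges. Apply Theorem \ref{strata} with (\ref{finite}) and (\ref{ex2}). $\square$

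\begin{remark}{\rm
For $p=q=2$ we recover (\ref{old}), with $\kappa=\kappa_2=2^{2/3}\pi e^{6\zeta'(-1)}$. This can be checked against Theorem 1.1 of \cite{Ka2}. For the curve $y^2=(x^2-1)(x^2-\lambda)(x^2-\mu)$ and $\omega=2x\,dx/y$, that theorem gives
$$D=2^{5/3}\pi e^{6\zeta'(-1)}|\lambda\mu|^{-1/12}D(E_1)D(E_2),$$
where $E_1,E_2$ are the elliptic quotients with smooth flat metrics. Let $\lambda,\mu\to1$ with $(\lambda-1)/(\mu-1)$ fixed. The surface then consists of two large tori glued along a slit whose length tends to $4$. The coefficient above is indeed $\kappa_2\cdot4^{1/2}$.}
\end{remark}

\subsection{A bound on a stratum}

\begin{theorem}\label{bound}
For each stratum $H_g(k_1,\dots,k_n)$, $g\ge2$, there is a constant $K$ such that
$$\dets\Delta\le K\ell^{1/18}$$
for all its surfaces of unit area, where $\ell$ is the length of the shortest saddle connection. For the principal stratum the exponent cannot be increased.
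\end{theorem}

{\bf Proof.} Sharpness follows from Corollary \ref{collision}, applied to the breaking up of a double zero (see \cite{EMZ}). By Proposition \ref{compact}, it suffices to prove the bound along each convergent sequence.

Put $c_v=\log r_v$ and $c_*=\min c_v$. Since the area is $1$, the $c_v$ are bounded above. By (\ref{match}), $c_v-c_{v'}=a_hL_e+O(1)$ for every edge. Changing the $c_v$ by bounded amounts, we may assume that $c_v\le0$ and that $c_v=c_{v'}$ for horizontal edges. The rescaled metrics converge near the zeros, so each zero on $\X_v$ is the vertex of an embedded cone of radius ${\rm const}\cdot r_v$. Hence $\ell\ge{\rm const}\cdot e^{c_*}$. Theorem \ref{strata} gives
\begin{equation}\label{layer}
6\log\dets\Delta=6\log\Psi_\G-\sum_{e\ {\rm horizontal}}L_e-\int_{c_*}^0\sigma(y)\,dy+O(1),\qquad\sigma(y)=\sum_{c_v<y}\sigma_v.
\end{equation}

Let $W$ be a connected component of the subgraph induced on $\{v:c_v<y\}$. Let $g_W$ be its arithmetic genus, $I$ its set of zeros, and $p$ the number of half-edges leaving it. These half-edges have $a_h<0$. The contributions of the interior edges to $\sigma_W=\sum_{v\in W}\sigma_v$ cancel, and the Gauss--Bonnet formula gives
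$$\sigma_W=(2g_W-2+p)+\sum_{j\in I}\left(1-\frac1{a_j}\right)+\sum_{h\ {\rm leaving}\ W}\frac1{|a_h|}\,.$$
Recall that $a_j\ge2$, and that $2g_W-2+p+|I|>0$ by stability. If $2g_W-2+p\ge0$, it follows that $\sigma_W\ge1/2$. Otherwise $g_W=0$ and $p=1$, since $p=0$ would mean $g_W=g$. If in this case $|I|\ge3$, then again $\sigma_W\ge1/2$. If $I=\{i,j\}$, then
$$\sigma_W=1-\frac1{a_i}-\frac1{a_j}+\frac1{a_i+a_j-1}\ge\frac13\,,$$
because the expression increases in $a_i$ and in $a_j$. Thus $\sigma(y)\ge1/3$ for all $y>c_*$, and $\sigma(y)\ge1/2$ if some component has $p\ge2$.

If $\G$ is a tree, then $\Psi_\G=1$, and (\ref{layer}) gives $6\log\dets\Delta\le c_*/3+O(1)$, as required. Otherwise let $e$ be the nonseparating edge with the largest $L_e$. Separating edges do not occur in $\Psi_\G$, so $\log\Psi_\G=O(\log L_e)$. If $e$ is horizontal, (\ref{layer}) contains the term $-L_e$. If $e$ is vertical, the levels $c_v$ of its ends bound an interval of length at least $L_e-O(1)$. For $y$ in this interval the component containing the lower end has $p\ge2$, so $\sigma(y)\ge\frac13+\frac16$. In both cases
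$$6\log\dets\Delta\le\tfrac13c_*-\tfrac16L_e+O(\log L_e)\le\tfrac13c_*+O(1).\quad\square$$

\begin{corollary}
The function $\dets\Delta$ attains its maximum on the unit area locus of each stratum. A set of mutually isospectral translation surfaces of genus at least $2$ meets only finitely many strata, and is relatively compact in each of them.
\end{corollary}

{\bf Proof.} The sets $\{{\rm Area}=1,\ \ell\ge\varepsilon\}$ in a stratum are compact (see \cite{EMZ}), and $\dets\Delta$ is continuous by the case $E=\emptyset$ of Theorem \ref{main}. With Theorem \ref{bound} this gives the first assertion. The spectrum determines the area, the determinant, and the value $\zeta_\Delta(0)=-1-\frac1{12}\sum_j(a_j-1/a_j)$ (\cite{Ka1}, Corollary 1.2). This value allows only finitely many strata. In each of them Theorem \ref{bound} bounds $\ell$ from below. $\square$

\subsection{Arbitrary cone angles}

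\begin{theorem}\label{proper}
Let all $\beta_j\ne0$ and $3g-3+n>0$. Regard the determinant of the unit area polyhedral metric as a function on ${\cal M}_{g,n}$. If all $\beta_j$ have the same sign, this function tends to zero at the boundary of ${\cal M}_{g,n}$. Otherwise it is unbounded.
\end{theorem}

For $g=0$ this can also be read off from the formula of Aurell and Salomonson \cite{AS}, proved in \cite{Ka1}; compare \cite{OPS2}.

\medskip
{\bf Proof.} If $\beta_1>0>\beta_2$, let $P_2$ tend to $P_1$ on a fixed Riemann surface. Corollary \ref{collision} applies with $\gamma<0$, and the determinant tends to infinity.

Now let the signs agree, and consider a convergent sequence with $E\ne\emptyset$. Put $c_v=\log r_v$, $c^*=\max c_v$ and $L=\max L_e$. By the maximum principle, $u\le c^*+O(1)$ on the necks. So the area lies between ${\rm const}\cdot e^{2c^*}$ and ${\rm const}\cdot Le^{2c^*}$. Hence $c^*\le O(1)$ and $c^*=O(\log L)$.

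Define a connected subgraph $\G'$ as follows. If the $\beta_j$ are positive, then $g\ge2$; we obtain $\G'$ by repeatedly deleting vertices of genus $0$ and valence $1$. If they are negative, then $g=0$ and $\G$ is a tree; after passing to a subsequence we take for $\G'$ one vertex with $c_v=c^*$.

Each edge $e\notin\G'$ separates from $\G'$ a tree of spheres. Let $I_e$ be the set of conical points on this tree; by stability $|I_e|\ge2$. By (\ref{match}) and (b), crossing $e$ away from $\G'$ changes $c_v$ by $-a_eL_e+O(1)$, where $a_e=1+\sum_{I_e}\beta_j$. The sum of the $w_v$ over the tree is $-1+\sum_{I_e}\beta_j/a_j$. Theorem \ref{main} now gives
$$6\log\dets\Delta=-\sum_{e\in\G'}L_e-\sum_{e\notin\G'}q_eL_e+\sum_{v\in\G'}w'_vc_v+O(\log L).$$
Here
$$q_e=1+a_e\Big(-1+\sum_{j\in I_e}\frac{\beta_j}{a_j}\Big)=\sum_{i,j\in I_e,\ i\ne j}\frac{\beta_i\beta_j}{a_j}>0,\qquad
w_v'=2g_v-2+d'_v+\sum\frac{\beta_j}{a_j}\,,$$
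where $d_v'$ is the valence in $\G'$, and the last sum is over the conical points on $\X_v$ and on the trees attached to it. For positive $\beta_j$ we have $w_v'\ge0$ and $c_v\le O(1)$. For negative $\beta_j$ the only term is $w_v'c^*=O(\log L)$. In both cases $\log\dets\Delta\le-{\rm const}\cdot L+O(\log L)\to-\infty$. $\square$

\end{document}
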